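# Unimodular Space-Fillers with Arbitrarily Many Facets

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether the number of facets of a convex polytope that tiles $\mathbb R^d$ by congruent copies is bounded in terms of $d$. We show that there is no such bound for any $d\ge6$ if congruence is understood as it is for lattice polytopes, that is, with respect to $\mathrm{SL}_d(\mathbb Z)\ltimes\mathbb Z^d$. The same follows for the isometries of the flat space of signature $(6,6)$. The tilings are periodic. The construction also gives arbitrarily complicated polyominoes that tile $\mathbb Z^6$. The Euclidean case remains open.

## 1. Introduction

**1.1.** A convex polytope is a *space-filler* if its congruent copies tile $\mathbb R^d$. One expects a space-filler to have few facets, and this is indeed so when the tiling is regular enough. A polytope that tiles by translations has at most $2(2^d-1)$ facets (Minkowski). Delone found a bound in terms of $d$ for face-to-face tilings whose symmetry group is transitive on the tiles, and Engel found such tiles with $38$ facets in $\mathbb R^3$. For general tilings, no bound is known in any dimension $d\ge3$. The surveys [GSh] and [Sch] discuss the problem and its history.

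In the plane, the bound has little to do with the meaning of 'congruent.' There is no tiling by convex polygons with at least seven sides whose areas are bounded from below and whose perimeters are bounded from above [Niv]. In particular, the bound holds for periodic tilings by the images of one polygon under any group of affine maps.

**1.2.** We do not settle the Euclidean problem. We settle the same problem for two other groups of congruences, for which we know of no earlier result.

Call two polytopes in $\mathbb R^d$ *unimodular copies* of each other if they differ by an element of $\mathrm{SL}_d(\mathbb Z)\ltimes\mathbb Z^d$. We show that, for every $N\ge11$, some convex lattice polytope with exactly $N$ facets tiles $\mathbb R^6$ periodically by unimodular copies (Corollary 3.6). It follows that convex polytopes with arbitrarily many facets tile the flat space of signature $(6,6)$ periodically by isometric copies (Corollary 3.7). Thus, convexity, periodicity, equality of volumes, and affine equivalence of the tiles do not, even together, bound the number of facets.

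**1.3.** Our tile is the product of a polygon $P$ and two small triangles. The triangles only serve to thicken $P$, so the real task is to fill $\mathbb R^2\times\mathbb R^2\times\mathbb R^2$ with flat copies of $P$ parallel to the three factors.

This point of view is due to Gruslys, Leader, and Tan [GLT], who proved that every nonempty finite subset of $\mathbb Z^n$ tiles some $\mathbb Z^d$. We take from them the idea of filling the holes left in one direction with copies lying in another, and that of keeping the holes in corners. Coverings of constant multiplicity are used for a similar purpose in [GLT] and [GLTo]. In these works, however, the dimension grows with the tile. Metrebian [Met] and Cambie [Cam] obtained a fixed dimension for intervals with one point removed.

Theorem 3.5 gives dimension $6$ for a large domino with an arbitrary symmetric notch at a corner. Such a domino can be flipped about its notch without moving the notch. This small freedom is of little use in a single tiling, but it becomes sufficient when three tilings are superposed (Lemma 3.3). The first factor of $\mathbb R^6$ allows us to superpose three tilings of the second factor. Their notches are then filled along the third factor.

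## 2. Preliminaries

A *polygon* is a finite union of triangles with disjoint interiors. It is a *lattice polygon* if the triangles can be taken with vertices in $\mathbb Z^2$. Equalities between polygons, or between periodic unions of polygons, are understood up to sets of measure zero. A point is *generic* if it lies on the boundary of none of the polygons under consideration. Note that a locally finite family of closed full-dimensional polytopes is a tiling as soon as it covers almost every point exactly once.

Let $P$ be a lattice polygon. A *copy* of $P$ is a polygon $AP+t$, where $A$ is a signed permutation matrix and $t\in\mathbb Z^2$. A *packing* is a possibly empty family of copies of $P$ with disjoint interiors that is invariant under a subgroup of finite index in $\mathbb Z^2$. The *hole* of a packing is the complement of its union.

**2.1. Covering Condition.** A lattice polygon $P$ satisfies Covering Condition if there exist

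- a lattice $L=\ell\mathbb Z^2$ with $\ell\in\mathbb N$, and an $L$-periodic, locally finite subdivision of $\mathbb R^2$ into convex polygons with rational vertices, called *atoms*;
- $L$-periodic packings $\mathcal P_1(y,z)$, $\mathcal P_2(x,z)$, $\mathcal P_3(x,y)$, defined for generic $x,y,z\in\mathbb R^2$ and depending only on the atoms, taken modulo $L$, that contain their arguments,

such that, for all generic $x,y,z$, exactly one of the following holds:
$$\mathcal P_1(y,z)\text{ covers }x,\qquad\mathcal P_2(x,z)\text{ covers }y,\qquad\mathcal P_3(x,y)\text{ covers }z.$$

Denote by $\Delta$ the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$.

**2.2. Proposition.** *If $P$ satisfies Covering Condition 2.1, then $MP\times\Delta\times\Delta$ tiles $\mathbb R^6$ periodically by unimodular copies for some $M\in\mathbb N$.*

**Proof.** Let $\alpha,\beta$ run over all atoms. By 2.1, the sets
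$$Q\times\alpha\times\beta\quad\big(Q\in\mathcal P_1(\alpha,\beta)\big),\qquad\alpha\times Q\times\beta\quad\big(Q\in\mathcal P_2(\alpha,\beta)\big),\qquad\alpha\times\beta\times Q\quad\big(Q\in\mathcal P_3(\alpha,\beta)\big)$$
form a periodic tiling of $\mathbb R^6$. Dilate it by a common denominator $M$ of the coordinates of the vertices of the atoms.

Triangulate the lattice polygons $M\alpha$ periodically, using all their lattice points as vertices. By Pick's formula, every resulting triangle has area $\frac12$, hence is an image of $\Delta$ under $\mathrm{GL}_2(\mathbb Z)\ltimes\mathbb Z^2$. So, the dilated sets split into images of $MP\times\Delta\times\Delta$ under $\mathrm{GL}_6(\mathbb Z)\ltimes\mathbb Z^6$. Since $\Delta$ is invariant under the exchange of the two coordinates, all determinants can be taken equal to $1$. $\blacksquare$

We need three facts about finite graphs.

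- **Hall's theorem** [Hal]. A bipartite graph with parts of equal size has a perfect matching if every subset $E$ of the first part has at least $|E|$ neighbours.
- **König's theorem** [Kön]. The edges of an $r$-regular bipartite multigraph split into $r$ perfect matchings.
- **The Sauer–Spencer theorem** [SSp]. Suppose that two graphs, each with $n$ vertices, have maximal degrees $d_1,d_2$ such that $2d_1d_2<n$. Then some bijection between their vertex sets sends no edge to an edge.

## 3. Tiling with Notched Dominoes

Fix $c\in\mathbb N$ and a nonempty lattice polygon $G\subset[0,c]^2$ that is invariant under the exchange of the two coordinates. Put
$$a:=2\,\mathrm{area}\,G\in\mathbb N,\qquad g:=6a.$$
For an integer $K>2c$, the *notched domino* $P$ is the closure of $\big([0,2K]\times[0,K]\big)\setminus G$.

**3.1.** We call the squares $[Ki,Ki+K]\times[Kj,Kj+K]$ *cells* and denote them by $(i,j)\in\mathbb Z^2$. A *hinge* is a pair $h=(w,\tau)$, where $w$ is a cell and $\tau=(\tau_1,\tau_2)\in\{\pm1\}^2$. Its *head* is $w$, and its two *tails* are the cells $w+(\tau_1,0)$ and $w+(0,\tau_2)$.

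Let $o$ be the vertex of $w$ such that $w=o+\mathrm{diag}(\tau)[0,K]^2$. The *notch* of $h$ is
$$G_h:=o+\mathrm{diag}(\tau)G.$$
Distinct hinges have notches with disjoint interiors because $K>2c$.

The head and either tail form a domino, and removing $G_h$ from it leaves a copy of $P$. For the first tail, this copy is $o+\mathrm{diag}(\tau)P$. For the second one, we first exchange the coordinates in $P$, which does not alter $G$.

Suppose that the cells are periodically partitioned into dominoes and that one corner is periodically chosen in each domino. Every chosen corner defines a hinge whose head and one of whose tails form the domino. We thus obtain a packing whose hole is the union of the notches of these hinges.

**3.2.** Tile the plane by the rectangle $[0,3K]\times[0,2K]$ and its translates under $3K\mathbb Z\times2K\mathbb Z$. Number the corners of the rectangle $0,1,2,3$. Let $X_i$ be the union of the notches at the $i$th corners of all the rectangles.

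*For every $i\in\{0,1,2,3\}$, there exists a packing $\mathcal A_i$ whose hole is $\bigcup_{j\ne i}X_j$.*

Indeed, we can assume by symmetry that the $i$th corner is on the left. Take the left column of the rectangle as a vertical domino and cut the rest into two horizontal dominoes. Each of these three dominoes contains exactly one corner of the rectangle other than the $i$th one. Choose this corner and apply 3.1.

Now fix integers $p,q\ge3g^2$. We consider cells and hinges modulo $2p\mathbb Z\times2q\mathbb Z$, so that there are $4pq$ cells and $G_h$ stands for the corresponding periodic union of notches. The distance between cells is the one induced by the maximum norm on $\mathbb Z^2$. A set of hinges is *sparse* if the heads of any two distinct members are at distance at least $6g$.

Let $B$ consist of the hinges $\big((i,j),(1,1)\big)$ for all $i,j$ and the hinges $\big((i,j),(1,-1)\big)$ for all $i$ and all odd $j$. Let $S$ consist of the hinges $\big((6gr,0),(-1,-1)\big)$ with $0\le r<g$. The set $S$ is sparse because $2p\ge6g^2$. Put
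$$H:=B\sqcup S,\qquad|H|=6pq+g.$$
Every cell is the head of at most two hinges of $H$.

**3.3. Lemma.** *Let $F\subset H$ be sparse with $|F|=g$. Then there exist a partition $H\setminus F=H_1\sqcup H_2\sqcup H_3$ and packings $\mathcal B_1,\mathcal B_2,\mathcal B_3$, invariant under $2pK\mathbb Z\times2qK\mathbb Z$, such that the hole of $\mathcal B_i$ is $\bigcup_{h\in H_i}G_h$.*

**Proof.** The *colour* of the cell $(i,j)$ is $i+j$ modulo $2$. The two tails of a hinge have the same colour, and its head has the other one.

Let $A$ be a set of cells of colour $\varepsilon\in\{0,1\}$. We say that $A$ *captures* a hinge if it contains either its head or both its tails. For $E\subset H$, let $\kappa(E,A)$ be the number of hinges of $E$ captured by $A$. In the first two steps, we prove that
$$\kappa(H\setminus F,A)\le3|A|.\tag1$$
This is the usual criterion for orienting a graph with prescribed in-degrees (cf. [Hak]).

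**First step.** We estimate $\kappa(B,A)$. The cells of colour $\varepsilon$ are
$$u_{r,s}:=(2r+\varepsilon,2s),\qquad v_{r,s}:=(2r+\varepsilon+1,2s+1),\qquad r\in\mathbb Z/p,\quad s\in\mathbb Z/q.$$
Form a graph on these cells by joining the two tails of every hinge of $B$ whose tails have colour $\varepsilon$. There are three kinds of edges:

- $v_{r,s}u_{r,s}$, given by the hinge $\big((2r+\varepsilon,2s+1),(1,-1)\big)$;
- $v_{r,s}u_{r+1,s}$, given by the hinge $\big((2r+\varepsilon+1,2s),(1,1)\big)$;
- $v_{r,s}u_{r,s+1}$, given by the hinge $\big((2r+\varepsilon,2s+1),(1,1)\big)$.

Every vertex lies on exactly one edge of each kind. (The graph is a honeycomb on a torus.) Let $\partial A$ be the set of edges with exactly one end in $A$.

Let every edge give weight $\frac23$ to its $u$-end and weight $\frac13$ to its $v$-end. Let every hinge of $B$ whose head has colour $\varepsilon$ give weight $1$ to its head. A $u$-vertex is the head of one hinge of $B$, and a $v$-vertex is the head of two. So, every vertex receives total weight $3$. Summing over $A$, we obtain
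$$\kappa(B,A)+\tfrac13|\partial A|\le3|A|.$$
Since $\kappa(H\setminus F,A)=\kappa(B,A)+\kappa(S,A)-\kappa(F,A)$, inequality (1) will follow from
$$\kappa(S,A)-\kappa(F,A)\le\tfrac13|\partial A|.\tag2$$

**Second step.** We prove (2). As $|S|=g$, we can assume that $|\partial A|<3g$.

The vertices with a given $s$ form a cycle, which we call a *row*. Those with a given $r$ form a cycle called a *column*. Distinct rows are disjoint, distinct columns are disjoint, and every row meets every column. A row or a column is *cut* if it contains an edge of $\partial A$.

Fewer than $3g$ rows and fewer than $3g$ columns are cut. Since $p,q\ge3g$, there are uncut rows and uncut columns. Their union is connected and contains no edge of $\partial A$. It therefore lies either in $A$ or in the set $A'$ of the remaining cells of colour $\varepsilon$. Let $D$ be the one of $A,A'$ that misses this union. Let $n$ be the number of connected components of the subgraph induced on $D$, and let $C$ be such a component.

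- *At most one hinge of a sparse set has its head or a tail in $C$.* The indices $s$ of the vertices of $C$ form a cyclic interval of indices of cut rows, hence an interval with at most $3g-1$ elements. The same holds for the indices $r$. So, any two cells of $C$ are at distance at most $2(3g-2)+1=6g-3$. The heads of two hinges as above are then at distance at most $6g-1$.

- *At least three edges of $\partial A$ have an end in $C$.* Deleting the edges of one kind leaves a disjoint union of cycles. Thus, three such cycles pass through a given vertex of $C$. They are a row, a column, and a cycle that goes from $u_{r,s}$ to $u_{r+1,s-1}$ in every two steps. Each of them meets all the rows or all the columns and is therefore not contained in $C$. Hence, each contains at least two edges with exactly one end in $C$, and these edges belong to $\partial A$. An edge lies on at most two of the three cycles, which proves the claim.

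The second claim implies $n\le\frac13|\partial A|$. If $D=A$, the first claim applied to $S$ gives $\kappa(S,A)\le n$, and (2) follows.

Suppose that $D=A'$. A hinge not captured by $A$ has its head or a tail in $A'$. The first claim applied to $F$ gives $g-\kappa(F,A)\le n$. Since $\kappa(S,A)\le g$, we again obtain (2).

**Third step.** If a cell is the head of $k$ hinges of $H\setminus F$, provide it with $3-k$ *seats*. The total number of seats is
$$12pq-6pq=|H\setminus F|.$$
Join every hinge of $H\setminus F$ to all the seats in its two tails.

Let $E\subset H\setminus F$, and let $A_0,A_1$ be the sets of tails of the hinges of $E$ that have colours $0,1$. By (1), the number of hinges of $H\setminus F$ with both tails in $A_\varepsilon$ does not exceed the number of seats in $A_\varepsilon$. Hence, $E$ is joined to at least $|E|$ seats. By Hall's theorem, we can choose one tail for every hinge of $H\setminus F$ so that every cell belongs to exactly three of the resulting dominoes, counted with multiplicity.

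These dominoes are the edges of a $3$-regular bipartite multigraph on the cells. By König's theorem, they split into three partitions of the cells into dominoes. Let $H_1,H_2,H_3$ be the corresponding sets of hinges. It remains to lift the partitions to the plane and apply 3.1. $\blacksquare$

**3.4.** Put $\Lambda:=2K\mathbb Z\times K\mathbb Z$ and
$$V:=\{\pm1\}\times(\mathbb Z^2/\Lambda)\times\{1,\dots,6\},\qquad|V|=24K^2.$$
For $\nu=(\sigma,t,j)\in V$, the copies $\sigma P+t+\lambda$, $\lambda\in\Lambda$, form a packing $\mathcal C_\nu$ with hole $\sigma G+t+\Lambda$. (The index $j$ merely repeats each packing six times.)

*Every generic point lies in the hole of $\mathcal C_\nu$ for exactly $g$ indices $\nu\in V$.*

Indeed, let $T$ be a lattice triangle with vertices $w_0,w_1,w_2$. The triangles $T$ and $w_1+w_2-T$ form a parallelogram, which is a fundamental region of a subgroup of index $2\,\mathrm{area}\,T$ in $\mathbb Z^2$. So, the integer translates of $T$ and $-T$ cover every generic point $2\,\mathrm{area}\,T$ times. (This is a standard observation about multiple lattice tilings; cf. [Bol].) Summing over the triangles of $G$, we see that the integer translates of $G$ and $-G$ cover every generic point $a$ times. Finally, $6a=g$.

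**3.5. Theorem.** *Let $G\subset[0,c]^2$ be a nonempty lattice polygon invariant under the exchange of the two coordinates. Then the notched domino $P$ satisfies Covering Condition 2.1 for every $K$ in some infinite arithmetic progression. If $G$ is a union of unit lattice squares, the unit lattice squares can be taken as atoms.*

**Proof. First step.** We choose $K$ and match the packings of 3.4 with the hinges of $H$.

Fix an integer $k$ such that $p:=4k^2-a\ge3g^2$. If $K\equiv k\pmod p$, then $q:=(4K^2-a)/p$ is an integer. For large such $K$, we have $K>2c$, $q\ge3g^2$, and
$$|H|=6pq+g=24K^2=|V|.$$

Join two distinct indices $(\sigma,t,j),(\sigma',t',j')\in V$ if the corresponding holes have a common interior point. This implies $t-t'\in[-2c,2c]^2+\Lambda$. So, the degrees of the resulting graph are at most $12(4c+1)^2$.

Join two distinct hinges of $H$ if their heads are at distance less than $6g$. The degrees of this graph are at most $2(12g)^2$.

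Neither bound depends on $K$. For large $K$, the Sauer–Spencer theorem provides a bijection $V\to H$ that sends no edge to an edge. Using it, we index the packings of 3.4 by hinges and write $\mathcal C_h$, $h\in H$. Then, for every generic $z$, the set
$$F(z):=\{h\in H\mid z\text{ lies in the hole of }\mathcal C_h\}$$
is sparse and has $g$ elements.

**Second step.** We define the packings required in 2.1. For each of the finitely many sets $F$ of the form $F(z)$, fix a partition and packings as in Lemma 3.3. Denote those corresponding to $F(z)$ by $H_i(z)$ and $\mathcal B_i(z)$, $i=1,2,3$.

A generic point $y$ lies in at most one notch $G_h$, $h\in H$. Put $i(y,z):=i$ if $y\in G_h$ for some $h\in H_i(z)$, and put $i(y,z):=0$ if there is no such $i\in\{1,2,3\}$. With $X_i$ and $\mathcal A_i$ as in 3.2, define
$$\mathcal P_1(y,z):=\mathcal A_{i(y,z)},$$
$$\mathcal P_2(x,z):=\begin{cases}\mathcal B_j(z)&\text{if }x\in X_j,\ j\in\{1,2,3\},\\ \varnothing&\text{otherwise,}\end{cases}$$
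$$\mathcal P_3(x,y):=\begin{cases}\mathcal C_h&\text{if }x\in X_0\text{ and }y\in G_h,\ h\in H,\\ \varnothing&\text{otherwise.}\end{cases}$$

All these data are periodic with respect to $L=\ell\mathbb Z^2$, where $\ell:=6pqK$. The square $[0,\ell]^2$ meets finitely many boundary segments of the $X_j$, of the $G_h$, and of the holes of the $\mathcal C_h$. Cut the square along the lines containing these segments and extend the subdivision periodically. This provides atoms as in 2.1. If $G$ is a union of unit lattice squares, then so are all the sets just listed, and we can use the unit squares instead.

Let $x,y,z$ be generic and put $i:=i(y,z)$.

- By 3.2, $\mathcal P_1(y,z)$ fails to cover $x$ exactly when $x\in X_j$ for some $j\in\{0,1,2,3\}$ with $j\ne i$.

- By Lemma 3.3, $y$ lies in the hole of $\mathcal B_j(z)$ exactly when $i=j$. So, $\mathcal P_2(x,z)$ covers $y$ exactly when $x\in X_j$ for some $j\in\{1,2,3\}$ with $j\ne i$.

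- The packing $\mathcal C_h$ covers $z$ exactly when $h\in H\setminus F(z)=H_1(z)\sqcup H_2(z)\sqcup H_3(z)$. So, $\mathcal P_3(x,y)$ covers $z$ exactly when $x\in X_0$ and $i\ne0$.

Since the $X_j$ have disjoint interiors, exactly one of the three alternatives in 2.1 holds. $\blacksquare$

**3.6. Corollary.** *For all $d\ge6$ and $N\ge2d-1$, there exists a convex lattice polytope with exactly $N$ facets that tiles $\mathbb R^d$ periodically by unimodular copies.*

**Proof.** Put $m:=N-2d+2\ge1$ and $w_i:=\big(i^2,(m-i)^2\big)$ for $0\le i\le m$. Let $G$ be the union of the triangles with vertices $0,w_i,w_{i+1}$, where $0\le i<m$. This is a lattice polygon in $[0,m^2]^2$, invariant under the exchange of the coordinates.

The slope of the segment $w_iw_{i+1}$ equals
$$-\frac{2m-2i-1}{2i+1}.$$
These slopes are negative and strictly increase with $i$. Hence, the notched domino $P$ is a convex polygon with $m+4$ sides.

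By Theorem 3.5 and Proposition 2.2, the convex polytope $MP\times\Delta\times\Delta$ tiles $\mathbb R^6$ periodically by unimodular copies for suitable $K$ and $M$. Its product with $[0,1]^{d-6}$ tiles $\mathbb R^d$ in the same way and has
$$(m+4)+3+3+2(d-6)=N$$
facets. $\blacksquare$

**3.7. Corollary.** *Let $r,s\ge6$. There exist convex polytopes with arbitrarily many facets that tile the flat space of signature $(r,s)$ periodically by isometric copies.*

**Proof.** The quadratic form $(x,\xi)\mapsto x\cdot\xi$ on $\mathbb R^6\times\mathbb R^6$ has signature $(6,6)$. It is preserved by the maps $(x,\xi)\mapsto(Ax,A^{-\mathsf T}\xi)$ with $A\in\mathrm{SL}_6(\mathbb Z)$.

Let $A_\iota C+t_\iota$ be the tiles of a tiling of $\mathbb R^6$ given by Corollary 3.6, with the $A_\iota$ chosen periodically. For every $\iota$, the parallelepipeds $A_\iota^{-\mathsf T}[0,1]^6+w$, $w\in\mathbb Z^6$, tile $\mathbb R^6$. Therefore, the sets
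$$(A_\iota C+t_\iota)\times\big(A_\iota^{-\mathsf T}[0,1]^6+w\big)$$
form a periodic tiling by isometric copies of $C\times[0,1]^6$. For larger signatures, multiply by a cube. $\blacksquare$

**3.8. Corollary.** *Let $\Gamma\subset\mathbb Z_{\ge0}^2$ be a nonempty finite set invariant under the exchange of the coordinates. For every $K$ in some infinite arithmetic progression, $\mathbb Z^6$ is a disjoint union of isometric copies of*
$$\big(\{0,\dots,2K-1\}\times\{0,\dots,K-1\}\big)\setminus\Gamma.$$

**Proof.** Apply Theorem 3.5 to $G:=\Gamma+[0,1]^2$, with the unit squares as atoms. The first tiling in the proof of Proposition 2.2 then consists of images of $P\times[0,1]^4$ under signed permutations and integer translations. Replace every unit cube by its centre. $\blacksquare$

## 4. Final Remarks

**4.1.** The copies of $P$ in Theorem 3.5 are congruent in the Euclidean sense. Non-orthogonal maps enter only in Proposition 2.2, where the atoms are cut into triangles of many Euclidean shapes. We do not know how to avoid this when $P$ is convex and has many sides. This is why the Euclidean problem of 1.1 is not settled here. Corollary 3.7 shows that a proof of a Euclidean bound valid in all dimensions has to use the signature of the metric.

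**4.2.** Nothing in the construction makes the tilings face-to-face or gives them a symmetry group transitive on the tiles. We do not know whether either property can be achieved in Corollary 3.6. By [Niv], the corollary has no analogue in dimension $2$. Our argument uses three independent planes and leaves the dimensions $3$, $4$, and $5$ open.

## 5. References

[Bol] U. Bolle, *On multiple tiles in $E^2$,* in Intuitive Geometry (Szeged, 1991), Colloq. Math. Soc. János Bolyai **63**, North-Holland, 1994, 39–43.

[Cam] S. Cambie, *Punctured intervals tile $\mathbb Z^3$,* arXiv:1808.05433.

[GLT] V. Gruslys, I. Leader, T. S. Tan, *Tiling with arbitrary tiles,* Proc. London Math. Soc. **112** (2016), 1019–1039, see also arXiv:1505.03697.

[GLTo] V. Gruslys, I. Leader, I. Tomon, *Partitioning the Boolean lattice into copies of a poset,* J. Combin. Theory Ser. A **161** (2019), 81–98.

[GSh] B. Grünbaum, G. C. Shephard, *Tilings with congruent tiles,* Bull. Amer. Math. Soc. (N.S.) **3** (1980), 951–973.

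[Hak] S. L. Hakimi, *On the degrees of the vertices of a directed graph,* J. Franklin Inst. **279** (1965), 290–308.

[Hal] P. Hall, *On representatives of subsets,* J. London Math. Soc. **10** (1935), 26–30.

[Kön] D. König, *Über Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre,* Math. Ann. **77** (1916), 453–465.

[Met] H. Metrebian, *Tiling with punctured intervals,* arXiv:1805.03259.

[Niv] I. Niven, *Convex polygons that cannot tile the plane,* Amer. Math. Monthly **85** (1978), 785–792.

[Sch] E. Schulte, *Combinatorial space tiling,* arXiv:1005.3836.

[SSp] N. Sauer, J. Spencer, *Edge disjoint placement of graphs,* J. Combin. Theory Ser. B **25** (1978), 295–302.
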